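\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\Ainf}{\mathbf{A}_{\mathrm{inf}}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ho}{\mathbin{\widehat{\otimes}}}
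\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spe}{sp}

\begin{document}

\title{Potentially semi-stable deformations over arbitrary residue fields and coefficient rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be any complete discretely valued field of mixed characteristic $(0,p)$. We show that potential semi-stability with a given Hodge-Tate type and Galois type is a closed condition on $\mathrm{Gal}(\bar K/K)$-representations over flat complete coefficient rings, noetherian or not, and that it is given by linear equations in the matrix coefficients. This extends theorems of Kisin (finite residue field) and Moon (perfect residue field, $p>2$, finite flat coefficients).
\end{abstract}

\tableofcontents

\section{Introduction}

Let $p$ be any prime, and let $K$ be a complete discretely valued field of characteristic $0$ whose residue field $k$ has characteristic $p$. We assume neither that $k$ is perfect nor that $[k:k^p]$ is finite. Write $\cG_K=\mathrm{Gal}(\bar K/K)$, and $I_K$ for its inertia subgroup.

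Fix a finite extension $E$ of $\Qp$, with residue field $\mathbf F$, and a continuous $\bar\rho:\cG_K\to\GL_d(\mathbf F)$. Let $R$ be the universal framed deformation ring of $\bar\rho$ over $\cO_E$, and $\rho_R$ the universal representation (\cite{dSL}). If $\bar\rho$ is absolutely irreducible, one may take the unframed ring instead. The ring $R$ is profinite, and it is usually not noetherian when $k$ is infinite.

By a \emph{coefficient ring} we mean a commutative flat $\cO_E$-algebra, separated and complete for a linear topology, having an open ideal which contains $p$ and consists of topologically nilpotent elements. Every flat profinite local $\cO_E$-algebra is one. So is every flat $p$-adically complete $\cO_E$-algebra, for example a finite flat one or $\cO_{\mathbf C_p}$. Over such a ring we define potential semi-stability, Hodge-Tate type and Galois type in Fontaine's manner: the modules of periods are required to be finite projective, and the comparison maps to be isomorphisms (Definitions \ref{defn:2.3}, \ref{defn:3.1}, \ref{defn:3.3}). Fix a Hodge-Tate type $\bv$ and a Galois type $\tau$.

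\medskip
\noindent\textbf{Theorem A.} \emph{There is a unique closed ideal $\mathfrak a_{\bv,\tau}\subset R$ with $\cO_E$-flat quotient which has the following property. If $A$ is any coefficient ring and $f:R\to A$ is a continuous $\cO_E$-algebra homomorphism, then $f\circ\rho_R$ is potentially semi-stable of type $(\bv,\tau)$ exactly when $f(\mathfrak a_{\bv,\tau})=0$. In particular, the universal representation over $R/\mathfrak a_{\bv,\tau}$ is itself potentially semi-stable of type $(\bv,\tau)$.}
\medskip

We deduce this from a description of the equations. A continuous representation $\rho$ over $A$ extends to a ring homomorphism $\Zp[\![\cG_K]\!]\to M_d(A)$.

\medskip
\noindent\textbf{Theorem B.} \emph{There are a closed two-sided ideal $\mathfrak J\subset\Zp[\![\cG_K]\!]$ and a family of pairs $(\mu_i,a_i)\in\Zp[\![\cG_K]\!]\times\cO_E$ such that, for every coefficient ring $A$, a continuous $\rho:\cG_K\to\GL_d(A)$ is potentially semi-stable of type $(\bv,\tau)$ if and only if}
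\[
\rho(\mathfrak J)=0\qquad\text{\emph{and}}\qquad \tr\rho(\mu_i)=a_i\ \text{\emph{ for all }} i.
\]

For finite $k$, the quotient in Theorem A and its family of period modules were constructed by Kisin \cite[Theorems 2.5.5, 2.7.6]{Kis08}. Moon \cite[Theorem A]{Moon}, building on Liu's work on torsion representations \cite{Liu07,Liu15}, found a closed ideal with the stated property under four hypotheses: $k$ is perfect, $p>2$, $\bar\rho$ is absolutely irreducible, and $A$ is finite flat. To our knowledge this is the strongest earlier result with prescribed types for infinite $k$. The theories of families in \cite{BC,Bel,EG,Mik} concern finite extensions of $\Qp$. The closedness results for crystalline local systems in \cite{LM,Moon24} are tested on finite flat algebras and do not prescribe types.

Theorem A removes all four hypotheses. The one on $\bar\rho$ is a matter of framing, and the real work concerns $k$ and $A$. A flat profinite ring may have no finite flat points at all (see Section \ref{sec:4}), so the case of general $A$ is not a formal consequence of the finite flat case. Theorem B also shows that the types are detected by congruences of traces (Corollary \ref{cor:3.6}), which sharpens \cite[Theorems 3.3, 3.17]{Moon}.

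We use neither moduli of lattices nor torsion representations. If $Y$ is a period matrix of a semi-stable representation, then $\rho(g)=Y\,g(Y)^{-1}$. The matrix coefficients of $\rho$ therefore come from a Frobenius eigenspace $\sC_h$ in the tensor square of the period ring. Our main step is that $\sC_h$ is a \emph{closed} subspace of the continuous functions on $\cG_K$ (Theorem \ref{thm:2.7}). No coefficient ring appears in this statement. We then recover the period modules from the matrix coefficients by linear algebra, and express both types as linear functions of the character.

Several ideas are borrowed. That Frobenius-equivariant descent data over a self-product are automatically bounded is a key point in Bhatt--Scholze \cite[\S6]{BS}; see Du--Liu \cite{DL} for the semi-stable case. The series $\lambda$ and the use of Dwork's trick over the Kummer tower come from Kisin \cite{Kis06}, and the period $\mathfrak t$ from Liu \cite{Liu07}. Deformation conditions are encoded by ideals of the group algebra in Wake--Wang-Erickson \cite{WWE}.

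\section{Period Rings and Construction of $\sC_h$}\label{sec:2}

Throughout, $A$ is a coefficient ring and $\rho:\cG_K\to\GL_d(A)$ is continuous. Our functors are covariant; to match \cite{Moon}, replace $\rho$ by its dual.

\subsection{Coefficient Rings}

A Banach space over a discretely valued field has an orthonormal basis for some equivalent norm, and its closed subspaces are complemented (\cite[\S10]{Sch}). We write $c_0(\Omega,M)$ for the families in $M$, indexed by $\Omega$, which tend to $0$. For a $\Qp$-Banach space $X$ with unit ball $X^\circ\cong c_0(\Omega,\Zp)$, put
\[
A\ho X^\circ=\varprojlim_{\mathfrak b\text{ open}}(A/\mathfrak b\otimes_{\Zp}X^\circ)\cong c_0(\Omega,A),\qquad X_A=(A\ho X^\circ)[1/p].
\]
Bounded linear and bilinear maps extend to these modules, and keep their names. Note that $C(\cG_K,\Qp)_A=C(\cG_K,A)[1/p]$.

\begin{lem}\label{lem:2.1}
If a family of bounded linear maps $X\to X_i$ has common kernel $X'$, then the maps $X_A\to (X_i)_A$ have common kernel $X'_A$.
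\end{lem}

\begin{proof}
An element of $c_0(\Omega,A)$ lies in $M\ho X^\circ$, where $M\subset A$ is the closed $\Zp$-submodule generated by its coordinates. The image of $M$ in each discrete quotient of $A$ is finite. So $M$ is profinite and torsion free, hence of the form $\Zp^\Sigma$. Functorially in $X$, we have $(X^\circ)^\Sigma=M\ho X^\circ\subset A\ho X^\circ$, and the assertion can be checked componentwise.
\end{proof}

Thus invariants, eigenspaces, inverse images of closed subspaces and nonzerodivisors are all compatible with $(-)_A$. We will often use this without comment.

Let $\mathcal B$ be a commutative $A$-algebra with an $A$-linear action of $\cG_K$. Put $S=\mathcal B^{\cG_K}$ and $D=\{w\in\mathcal B^d: \rho(g)g(w)=w\text{ for all }g\}$. We call $\rho$ \emph{$\mathcal B$-admissible} if $D$ is finite projective over $S$ and $\mathcal B\otimes_SD\to\mathcal B^d$ is bijective.

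\begin{lem}\label{lem:2.2}
The representation $\rho$ is $\mathcal B$-admissible if and only if there are $Y\in M_{d\times r}(\mathcal B)$ and $Z\in M_{r\times d}(\mathcal B)$, for some $r$, with
\[
gY=\rho(g)^{-1}Y,\qquad gZ=Z\rho(g),\qquad YZ=1.
\]
In that case $v\mapsto Yv$ identifies the image of the idempotent $ZY\in M_r(S)$ with $D$. Hence admissibility passes along equivariant $A$-algebra homomorphisms, and $D$ changes by extension of scalars.
\end{lem}

\begin{proof}
If $\rho$ is admissible, take generators of $D$ as the columns of $Y$ and dual generators as the rows of $Z$. Conversely, $w\in D$ equals $Y(Zw)$ with $Zw\in S^r$, and $Z$ gives the inverse of the comparison map.
\end{proof}

\subsection{Period Rings}

Let $C$ be the completion of $\bar K$, with Fontaine's rings $\Ainf$, $\bA_{\mathrm{cris}}$, $\bB_{\st}$, $\bB_\dR^+$ and map $\theta$. For $a\in\cO_C$, let $a^\flat$ denote a chosen system of $p$-power roots. Put $q=[(1,\zeta_p,\dots)]$ and $t=\log q$, and let $\chi$ be the cyclotomic character. For a nonunit $a$ dividing $p$, let $\bA_a$ be the $p$-adic completion of $\Ainf[[a^\flat]/p]$, so that $\bA_a/p$ is an $\cO_C/a$-algebra. The ring $\bA_p$ is usually called $\bA_{\max}$; put $\bB^+=\bA_p[1/p]$. Recall that $\bA_a$ is the unit ball of a multiplicative norm on $\bA_a[1/p]$, that $\bA_{\mathrm{cris}}\subset\bA_p\subset\bA_a$, and that $\varphi^n$ embeds $\bA_a$ in $\bA_{\mathrm{cris}}$ for large $n$ (\cite[\S1.10]{FF}).

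Choose a Cohen subring $\cO_{K_0}\subset\cO_K$, lifts $(T_j)_{j\in J}$ in $\cO_{K_0}$ of a $p$-basis of $k$, and a uniformizer $\pi$ with Eisenstein polynomial $F(u)$ of degree $e$ over $K_0$. For perfect $k$ the set $J$ is empty. Let $K_0^{\mathrm{pf}}$ and $K^{\mathrm{pf}}=K\otimes_{K_0}K_0^{\mathrm{pf}}$ be obtained by adjoining all $T_j^{1/p^n}$ and completing. Their residue field is perfect, so $K_0^{\mathrm{pf}}\subset\Ainf[1/p]$. This gives an embedding
\[
\fS=\cO_{K_0}[\![u]\!]\hookrightarrow\Ainf,\qquad T_j\mapsto[T_j^\flat],\quad u\mapsto[\pi^\flat].
\]
Its image is stable under $\varphi$, and $F(u)$ generates $\ker\theta$. Let $\cG_\infty\subset\cG_K$ be the subgroup fixing $\pi^\flat$ and all $T_j^\flat$. By tilting, $\cG_\infty$ is the absolute Galois group of $k(\!(u)\!)$, whose separable closure is dense in $C^\flat$.

For $a\in\{p,\pi\}$, let $\A_a$ be initial among the $p$-torsion free, $p$-adically complete $\bA_a$-algebras $S$ equipped with a lift $\cO_{K_0}\to S$ of $k\to\cO_C/a\to S/p$. Since $\cO_{K_0}$ is $p$-adically formally \'etale over $\mathbf Z[T_j]_{j\in J}$ (\cite[\S1.1]{Ohk}), this is the completed polynomial ring
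\[
\A_a=\bA_a\langle X_j\rangle_{j\in J},\qquad T_j\mapsto[T_j^\flat]\,y_j,\quad y_j=1+pX_j.
\]
The universal property gives an $\cO_{K_0}$-linear action of $\cG_K$ and a Frobenius with $\varphi(y_j)=y_j^p$. Adjoining the usual variable $\log[p^\flat]$, we set
\[
\B^+=\A_p[1/p][\log[p^\flat]],\qquad \B=\B^+[1/t],\qquad \B'=\A_\pi[1/p][\log[p^\flat],1/t].
\]
These are unions of Banach spaces, and $\B^+_A$, $\B_A$, $\B'_A$ are the corresponding unions.

\begin{defn}\label{defn:2.3}
We call $\rho$ \emph{semi-stable} if it is $\B_A$-admissible, and write $D_\st(\rho)$ for its module of periods.
\end{defn}

The customary ring $\B_\st$ (\cite{Fon,Bri,Ohk}) is built in the same way from the completed divided power envelope $\A_{\mathrm{cris}}$ of $\cO_{K_0}\otimes\Ainf\to\cO_C$. There are equivariant homomorphisms
\[
\B_\st\to\B\to\B'\xrightarrow{\varphi^n}\B_\st\qquad(n\gg0),
\]
because $p\A_p$ has divided powers, and $\varphi^n$ on $\A_{\mathrm{cris}}/p$ factors through $\cO_C/\pi$. By Lemma \ref{lem:2.2}, the three rings have the same admissible representations. In particular we recover the usual notion for finite flat $A$, where projectivity is automatic by flat descent.

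We also use the de Rham ring $\B_\dR^+$ of \cite{Bri,Ohk}, and the following facts about it. It is a filtered $K$-algebra, unchanged by finite extension of $K$, and is the limit of the Banach algebras
\[
\B^+_\dR/\Fil^n=\widehat{\bigoplus}_{|\alpha|<n}(\bB^+_\dR/t^{n-|\alpha|})\,(y-1)^\alpha .
\]
On $\B_\dR=\B^+_\dR[1/t]$ one puts $\Fil^i=\bigcup_nt^{-n}\Fil^{i+n}\B_\dR^+$. The graded ring is $\cG_K$-regular in Fontaine's sense, and its ring of invariants is $K$, in degree $0$. Define $\B^+_{\dR,A}=\varprojlim(\B^+_\dR/\Fil^n)_A$ and $\B_{\dR,A}=\B^+_{\dR,A}[1/t]$, filtered in the same way, and define $\bB^+_{\dR,A}$ likewise. The $\chi^i$-eigenspace of $\B^+_\dR/\Fil^n$ is $Kt^i$ for $0\le i<n$, so $(\B_{\dR,A})^{\cG_K}=K_A$.

It is convenient to change the logarithmic variable. Write $\pi^e=pv_0v_1$ with $v_0\in\cO_{K_0}^\times$ and $v_1\in1+\pi\cO_K$, and choose roots with $(\pi^\flat)^e=p^\flat v_0^\flat v_1^\flat$. Put
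\[
\ell=e^{-1}\bigl(\log[p^\flat]+\log([v_0^\flat]/v_0)+\log[v_1^\flat]\bigr).
\]
Then $\B^+=\A_p[1/p][\ell]$. If $c_0$ and $c_j$ are the Kummer cocycles of $\pi^\flat$ and $T_j^\flat$, then
\[
g(\ell)=\ell+c_0(g)t,\qquad g(y_j)=q^{-c_j(g)}y_j .
\]
On $\B$ we normalize Frobenius by $\varphi(\ell)=p\ell$, and put $N=\partial/\partial\ell$ and $\partial_j=y_j\,\partial/\partial y_j$. These operators commute with $\cG_K$. So does the $K_0$-algebra map $\B^+\to\B_\dR^+$ with $\ell\mapsto\log([\pi^\flat]/\pi)$. Let
\[
\spe:\B^+\to\bB^+,\qquad y_j\mapsto1,\quad\ell\mapsto0,
\]
be the $\bB^+$-algebra map so defined. It is $K_0$-linear and commutes with $\varphi$ and $\cG_\infty$. Finally, let $\B_n\subset\B^+$ be the Banach space with unit ball $\bigoplus_{i\le n}\A_p\ell^i$. We give $\B_n$ and $\bB^+$ the $p$-adic norms defined by their unit balls. Then $\cG_K$ acts continuously by isometries, and $\varphi$ has norm at most $1$.

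Fix an integer $h\ge0$.

\begin{lem}\label{lem:2.4}
For $b\in\B_h$, put $\|b\|_{\spe}=\sup_{g\in\cG_K}\|\spe(gb)\|$. If $\|b\|_{\spe}=0$, then $b=0$. Moreover, there is a constant $c$ such that for all $b$,
\[
\|\varphi(b)\|\le\max\bigl(p^{-h-1}\|b\|,\ c\|b\|_{\spe}\bigr).
\]
\end{lem}

\begin{proof}
Adjoining $p^n$-th roots of $\pi$ and of $r$ of the $T_j$ gives an extension of $K$ of degree $p^{n(r+1)}$. Hence $(c_0,(c_j)_j):\cG_K\to\Zp\times\Zp^J$ is surjective. The maps $g\circ\spe\circ g^{-1}$ are therefore all the substitutions $\ell=a_0t$, $y_j=q^{a_j}$, and every such value of $b$ has norm at most $\|b\|_{\spe}$.

The polynomials
\[
\Pi_\alpha=\prod_{j}\prod_{0\le i<\alpha_j}\frac{y_j-q^i}{p}\qquad(\alpha\in\mathbf N^{(J)})
\]
form a basis of $\bA_p[X_j]_{j\in J}$. So $b=\sum b_{\alpha,i}\Pi_\alpha\ell^i$ with $b_{\alpha,i}\in\bB^+$ and $\|b\|=\sup\|b_{\alpha,i}\|$. Since $y_j\equiv q^i\pmod p$ implies $y_j^p\equiv q^{ip}\pmod{p^2}$, we have $\varphi(\Pi_\alpha)\in p^{|\alpha|}\A_p$. Both assertions thus follow if, for each $n$, the $\|b_{\alpha,i}\|$ with $|\alpha|\le n$ are bounded by a constant times $\|b\|_{\spe}$.

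For $a\in\mathbf N^{(J)}$ we have $\Pi_\alpha(q^a)=0$ unless $\alpha\le a$. Taking $a_0=0,\dots,h$ and inverting a Vandermonde matrix, we get such a bound for $t^i\sum_{\alpha\le a}b_{\alpha,i}\Pi_\alpha(q^a)$. For $|a|\le n$ the elements $t^i\Pi_a(q^a)$ form a finite set of nonzero elements of $\bB^+$. Multiplication by each of them is bounded below, because the norm is equivalent to a multiplicative one. Induction on $|a|$ finishes the proof.
\end{proof}

\begin{lem}\label{lem:2.5}
\begin{enumerate}
\item $\B^{\cG_K}=(\B')^{\cG_K}=K_0$. In particular, $D_\st(\rho)$ may be computed with $\B'_A$ when $\rho$ is semi-stable.
\item If $b\in\bB^+$ and $\varphi^i(b)\in t^n\bB_\dR^+$ for all $i\ge0$, then $b\in t^n\bB^+$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $b\in\B'$ be invariant. The group $\cG_{K^{\mathrm{pf}}}$ fixes the $X_j$, hence also the coefficients of $b$ as a series in the $X_j$. Applying $\varphi^n$ and Fontaine's equality $\bB_\st^{\cG_{K^{\mathrm{pf}}}}=K_0^{\mathrm{pf}}$, we find $b\in K_0^{\mathrm{pf}}\langle X_j\rangle\subset\A_p[1/p]$. The map $\theta\circ\spe$ is $\cG_K$-equivariant, and $C^{\cG_K}=K$ by Ax's theorem. So $\spe(b)\in K\cap K_0^{\mathrm{pf}}=K_0$. Subtracting an element of $K_0\subset\B$, we may assume $\spe(b)=0$. Then $b=0$ by Lemma \ref{lem:2.4}.

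(2) This is well known. By induction take $n=1$. Put $\nu=q^{1/p}-1$. As $\bA_p$ is the completion of $\Ainf[\nu^{p-1}/p]$, we can write $b=a+\nu b'$ with $a\in\Ainf[1/p]$ and $b'\in\bB^+$. Then $\theta(\varphi^ia)=0$ for $i\ge1$. The common kernel on $\Ainf$ of the maps $\theta\varphi^i$, $i\geq0$, is $(q-1)$ by \cite[5.1.3]{Fon}. Hence $\nu$ divides $a$, and so $b$. Since $\theta(\nu)\ne0$ and $(q-1)/\nu$ generates the kernel of $\theta$ on $\bB^+$, we get $b\in(q-1)\bB^+=t\bB^+$.
\end{proof}

\subsection{Construction of $\sC_h$}

Let $\PP=\bigcup_n\B_n\ho_{K_0}\B_n$. This ring carries an action of $\cG_K\times\cG_K$ and the operators $\varphi=\varphi\otimes\varphi$ and $N=N\otimes1+1\otimes N$. We write $m$ for the multiplication map on any tensor square. Put $\D=\B_\dR^+/\Fil^{h+1}$.

\begin{defn}\label{defn:2.6}
Let $\sC_h$ be the space of $x\in\PP$ such that:
\begin{itemize}
\item[(a)] $\varphi(x)=p^hx$ and $Nx=0$;
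\item[(b)] the image of $x$ in $\D\ho_K\D$ lies in $\sum_{i+j=h}\Fil^i\ho_K\Fil^j$;
\item[(c)] for every $g\in\cG_K$, there is $f_x(g)\in\Qp$ with $m((1\otimes g)x)=f_x(g)\,g(t^h)$.
\end{itemize}
\end{defn}

By (a), $\varphi$ acts by $p^{h-i-j}$ on the coefficient of $\ell^i\otimes\ell^j$ in $x$, which therefore vanishes for $i+j>h$. So $\sC_h$ is a closed subspace of $\B_h\ho_{K_0}\B_h$. It is stable under $\cG_K\times\cG_K$, and
\begin{equation}\label{eq:2.1}
f_{(g\otimes g')x}(\gamma)=\chi(g')^hf_x(g^{-1}\gamma g').
\end{equation}
The rest of this subsection proves the following.

\begin{thm}\label{thm:2.7}
The bounded linear map $\sC_h\to C(\cG_K,\Qp)$, $x\mapsto f_x$, is injective and has closed image.
\end{thm}

Let $\sH_n\subset K_0[\![u]\!]$ be the ring of series converging on $|u|\le|\pi|^{1/p^n}$, with its Gauss norm $|\cdot|_n$. For $M=c_0(\Omega,\fS)$, where $\fS$ has the $(p,u)$-adic topology, put $M_n=c_0(\Omega,\sH_n)$ with the supremum norm $|\cdot|_n$. The sequence $(p,u)$ is regular on $\Ainf$. Lifting a $k$-basis of $\Ainf/(p,u)$ to elements $(\omega_i)_{i\in I}$, we obtain
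\[
\Ainf=c_0(I,\fS),\qquad \bB^+=c_0(I,\sH_0),\qquad \bB^+/F^n=\bB^+_\dR/t^n .
\]
Put $\lambda=\prod_{n\ge0}\varphi^n(F/F(0))$ and $\eta=pF/F(0)$. In $\sH_0$, the series $\lambda$ is $F$ times a unit.

\begin{lem}\label{lem:2.8}
Let $M=c_0(\Omega,\fS)$ have a continuous semilinear endomorphism $\varphi$. If $w\in F^hM_0$ and $\varphi(w)=p^hw$, then $z=\lambda^{-h}w$ satisfies $\varphi(z)=\eta^hz$ and lies in $M[1/p]$.
\end{lem}

\begin{proof}
The equation follows from $\lambda=(F/F(0))\varphi(\lambda)$. Frobenius maps $M_n$ to $M_{n+1}$ with norm at most $1$. If $z\in M_n$, then $\eta^hz\in M_{n+1}$. All zeros of $\eta$ lie in $|u|\le|\pi|$, so $z\in M_{n+1}$ and
\[
|z|_{n+1}\le|\eta|_{n+1}^{-h}|z|_n=p^{h/p^{n+1}}|z|_n .
\]
Hence the $|z|_n$ are bounded, and after scaling all coordinates of $z$ lie in $\fS$. They tend to $0$ for $|\cdot|_0$, which induces the $(p,u)$-adic topology on $\fS$.
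\end{proof}

In particular $t/\lambda\in\Ainf[1/p]$. We rescale $\lambda$ by a power of $p$ so that $\mathfrak t=t/\lambda$ lies in $\Ainf$ but not in $p\Ainf$. From now on
\[
M=\Ainf\ho_\fS\Ainf=c_0(I^2,\fS),\qquad M_0=\bB^+\ho_{\sH_0}\bB^+ .
\]

\begin{lem}\label{lem:2.9}
Let $z\in M[1/p]$ satisfy $\varphi(z)=\eta^hz$. If $m((1\otimes g)z)\in\Ainf$ for all $g\in\cG_\infty$, then $z\in M$.
\end{lem}

\begin{proof}
It suffices to show that if $z\in M$ and all $m((1\otimes g)z)$ are divisible by $p$, then the image $\bar z$ of $z$ in $M/p\subset C^\flat\ho_{k(\!(u)\!)}C^\flat$ is zero. We have $\bar z^p=\bar\eta^h\bar z$. So $\varepsilon=\bar z^{p-1}/\bar\eta^h$ is an idempotent with $\varepsilon\bar z=\bar z$. Choose a finite Galois extension $H/k(\!(u)\!)$ and $\varepsilon'\in C^\flat\otimes_{k(\!(u)\!)}H$ with $\varepsilon-\varepsilon'$ topologically nilpotent. Then $(\varepsilon')^{p^n}\to\varepsilon$. The subspace $C^\flat\otimes H$ has finite dimension over $C^\flat$, so it is closed and contains $\varepsilon$. The maps $m\circ(1\otimes g)$ are jointly injective on it, and they kill $\varepsilon$. Hence $\varepsilon=0$ and $\bar z=0$.
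\end{proof}

\begin{lem}\label{lem:2.10}
There is a constant $c$ such that $\|w\|\le c\,|\bar w|_0$ for all $w\in\bB^+\ho_{K_0}\bB^+$ with $\varphi(w)=p^hw$, where $\bar w$ is the image of $w$ in $M_0$.
\end{lem}

\begin{proof}
The coordinates of $w$ in the basis $\omega_i\otimes\omega_j$ are series in $u_1,u_2$ converging for $|u_1|,|u_2|\le|\pi|$. We may use the supremum $|w|$ of their Gauss norms, for which $\varphi$ has norm at most $1$. Let $w'$ be obtained by setting $u_2=u_1$ in each coordinate. Then $w=w'+(u_1-u_2)w''$, with $|w'|=|\bar w|_0$ and $|w''|\le|\pi|^{-1}|w|$. Applying $\varphi^n$ gives
\[
|p|^{nh}|w|\le\max\bigl(|\bar w|_0,\ |\pi|^{p^n-1}|w|\bigr).
\]
Now take $n$ with $p^n-1>enh$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2.7}]
We must show that $\sC_h^\circ=\{x\in\sC_h:\|f_x\|\le1\}$ is bounded in $\B_h\ho_{K_0}\B_h$. Let $x\in\sC_h^\circ$, and let $\bar x\in M_0$ be the image of $(\spe\otimes\spe)x$.

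We first check that $\bar x\in F^hM_0$. The substitution $y_j\mapsto1$ gives a filtered $K_0$-algebra map $\D\to\bB^+/F^{h+1}$. By Hensel's lemma it sends $K$, and hence also the image of $\ell$, into $K_0[u]/F^{h+1}$. We obtain a map $\D\ho_K\D\to M_0/F^{h+1}$ which kills $\ell\otimes1-1\otimes\ell$. Since $Nx=0$, the element $x$ is a polynomial in this difference with coefficients in $\B_0\ho\B_0$. So its image is the class of $\bar x$, and (b) gives the claim.

By Lemma \ref{lem:2.8}, $z_x=\lambda^{-h}\bar x$ lies in $M[1/p]$. Applying $\spe$ to (c) gives
\begin{equation}\label{eq:2.2}
m((1\otimes g)z_x)=f_x(g)\,g(\mathfrak t)^h\qquad(g\in\cG_\infty).
\end{equation}
Thus $z_x\in M$ by Lemma \ref{lem:2.9}. By Lemma \ref{lem:2.10}, $(\spe\otimes\spe)x$ is bounded independently of $x$. By \eqref{eq:2.1}, the same bound holds for $(\spe g\otimes\spe g')x$, for all $g,g'\in\cG_K$.

Now let $X$ be $\B_h$ or $\bB^+$, and let $w\in\B_h\ho_{K_0}X$ satisfy $\varphi(w)=p^hw$. Expand $w$ in an orthonormal $K_0$-basis of $X$ and apply Lemma \ref{lem:2.4} to each coefficient. This gives
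\[
p^{-h}\|w\|\le\max\Bigl(p^{-h-1}\|w\|,\ c\sup_g\|(\spe g\otimes1)w\|\Bigr),
\]
so $\|w\|\le cp^h\sup_g\|(\spe g\otimes1)w\|$. Apply this to $x$, and then, with the factors exchanged, to each $(\spe g\otimes1)x$. We get a bound for $\|x\|$ independent of $x$.
\end{proof}

\subsection{From Matrix Coefficients to Periods}

We now regard $\sC_h$ as a subspace of $C(\cG_K,\Qp)$. The lattice $\sC_h^\circ$ is closed and saturated in $C(\cG_K,\Zp)$, hence a direct summand. For matrices $Y,Z$ we write $Y\otimes Z$ for the matrix product $(Y\otimes1)(1\otimes Z)$. A \emph{period pair} for $\rho$ consists of $Y\in M_{d\times r}(\B_A^+)$ and $Z\in M_{r\times d}(\B_A^+)$ with
\begin{equation}\label{eq:2.3}
gY=\rho(g)^{-1}Y,\qquad gZ=\chi(g)^hZ\rho(g),\qquad YZ=t^h .
\end{equation}
If a period pair exists, then $\rho$ is semi-stable by Lemma \ref{lem:2.2}.

\begin{lem}\label{lem:2.11}
Let $x\in M_d(\PP_A)$ satisfy $(1\otimes g)x=\chi(g)^hx\rho(g)$ for all $g$. If $w\in(\B_A^+)^d$ satisfies $gw=\rho(g)^{-1}w$ for all $g$, then
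\[
(t^h\otimes1)\,x\,(1\otimes w)=m(x)w\otimes t^h .
\]
If $(Y,Z)$ is a period pair, then $(t^h\otimes1)x=m(x)Y\otimes Z$.
\end{lem}

\begin{proof}
The group $1\times\cG_K$ acts on $x(1\otimes w)$ through $\chi^h$. By Lemmas \ref{lem:2.5}(1) and \ref{lem:2.1}, this vector has the form $w'\otimes t^h$. Applying $m$ gives $t^hw'=m(x)w$. For the second formula, apply the first to the columns of $Y$, multiply by $1\otimes Z$, and cancel the nonzerodivisor $1\otimes t^h$.
\end{proof}

The next proposition produces finitely generated period modules without any finiteness hypothesis on $A$.

\begin{prop}\label{prop:2.12}
Suppose that $\rho=f_x$ with $x\in M_d((\sC_h)_A)$. Then $x=Y\otimes Z$ for a period pair $(Y,Z)$. In particular $\rho$ is semi-stable.
\end{prop}

\begin{proof}
By (c), \eqref{eq:2.1} and the injectivity in Theorem \ref{thm:2.7}, we have
\[
m(x)=t^h,\qquad(g\otimes g')x=\chi(g')^h\rho(g)^{-1}x\rho(g').
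\]
Let $s,s'$ run over the continuous $K_0$-linear forms on $\B_h$. The matrices $(1\otimes s')x$ transform like $Y$ in \eqref{eq:2.3}, and the matrices $(s\otimes1)x$ transform like $Z$. Put $x_{s,s'}=(s\otimes s')x\in M_d((K_0)_A)$. For a column $w$ of $(1\otimes s')x$, Lemma \ref{lem:2.11} gives $x(1\otimes w)=w\otimes t^h$. Applying $s\otimes1$, we get
\begin{equation}\label{eq:2.4}
(s\otimes1)x\cdot(1\otimes s')x=t^hx_{s,s'}.
\end{equation}
Let $\mathfrak d\subset(K_0)_A$ be the ideal generated by the $d\times d$ minors of the infinite block matrix $(x_{s,s'})$. We claim that $\mathfrak d$ is the unit ideal.

Put $\Lambda=A\ho\cO_{K_0}$. Since $\sC_h^\circ$ is a direct summand of $C(\cG_K,\Zp)$, the entries of $x$ lie in $A\ho\sC_h^\circ$. The linear map $\sC_h^\circ\to M$ from the proof of Theorem \ref{thm:2.7} therefore sends $x$ to a matrix $z\in M_d(A\ho M)$. By \eqref{eq:2.2}, $m(z)=\mathfrak t^h$. Let $z_{ij}\in M_d(\Lambda[\![u]\!])$ be the coordinate of $z$ at $\omega_i\otimes\omega_j$. Let $s(i,n)$ be the form sending $b\in\B_h$ to the coefficient of $u^n\omega_i$ in $\spe(b)$. Then
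\[
\lambda^hz_{ij}=\sum_{n,n'\ge0}x_{s(i,n),\,s(j,n')}\,u^{n+n'}.
\]
Determinants are multilinear, and $\lambda$ is a unit in $K_0[\![u]\!]$. So every $d\times d$ minor of the block matrix $(z_{ij})$ has all its coefficients in $\mathfrak d\cap\Lambda$.

Suppose that $\mathfrak d\cap\Lambda$ lies in a maximal ideal of $\Lambda$, with residue field $\kappa$. Let $\mathfrak b\ni p$ be an open ideal of $A$ consisting of topologically nilpotent elements. The kernel of $\Lambda\to A/\mathfrak b\otimes_{\mathbf F_p}k$ also consists of such elements, so it lies in the Jacobson radical. Thus $\kappa$ is a quotient of $A/\mathfrak b\otimes_{\mathbf F_p}k$. Over the ring $\kappa\otimes_k\cO_C^\flat/u^n$, the equation $m(z)=\mathfrak t^h$ becomes an identity
\[
\sum_{i,j}\omega_i\,z_{ij}\,\omega_j=\mathfrak t^h\cdot1_d
\]
with finitely many nonzero terms. By the Cauchy--Binet formula, the left side has determinant zero. But $\mathfrak t^{hd}\neq0$ in this ring for large $n$, since $\mathfrak t\notin p\Ainf$. This contradiction proves the claim.

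Write $1=\sum_\nu a_\nu\det U_\nu$, a finite sum, where the $U_\nu$ are $d\times d$ submatrices of $(x_{s,s'})$. By \eqref{eq:2.4}, $t^hU_\nu=Z_\nu Y_\nu$ for square matrices $Y_\nu,Z_\nu$ over $\B_A^+$ which transform as in \eqref{eq:2.3}. From $\mathrm{adj}(Z_\nu Y_\nu)=\mathrm{adj}(Y_\nu)\,\mathrm{adj}(Z_\nu)$ we get
\[
Y_\nu\,\mathrm{adj}(U_\nu)\,Z_\nu=t^h\det U_\nu .
\]
Let $Y$ be the row of blocks $Y_\nu$, and $Z$ the column of blocks $a_\nu\,\mathrm{adj}(U_\nu)Z_\nu$. They form a period pair, and $x=Y\otimes Z$ by Lemma \ref{lem:2.11}.
\end{proof}

\section{Hodge-Tate Type and Galois Type}\label{sec:3}

\subsection{Hodge-Tate Type}

Over a $\mathbf Q$-algebra, we identify the rank of a finite projective module with the trace of its identity. A Hodge-Tate type $\bv$ is a finite decreasing filtration of $(E\otimes_{\Qp}K)^d$ by submodules. Let $v_i\in E\otimes_{\Qp}K$ be the rank of its $i$-th graded piece. We also write $v_i$ for the image in $K_A$.

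\begin{defn}\label{defn:3.1}
Let $D_\dR(\rho)\subset(\B_{\dR,A})^d$ be the module of periods, with the induced filtration. We call $\rho$ \emph{de Rham} if it is $\B_{\dR,A}$-admissible, each $\gr^iD_\dR(\rho)$ is finite projective over $K_A$, and the comparison map is an isomorphism of filtered modules. The \emph{weights} of $\rho$ are then the $i$ with $\gr^i\ne0$. It has \emph{Hodge-Tate type} $\bv$ if moreover $\gr^iD_\dR(\rho)$ has rank $v_i$ for all $i$.
\end{defn}

By Galois descent, these conditions may be checked over any finite Galois extension of $K$. If $A$ is finite flat, the comparison isomorphism is automatically filtered, by the regularity of $\gr\B_\dR$. Also, projective modules over the artinian ring $K_A$ are determined by their ranks. So we recover the Hodge-Tate types of \cite{Kis08,Moon}.

\begin{thm}\label{thm:3.2}
The following are equivalent:
\begin{enumerate}
\item $\rho$ is semi-stable, and de Rham with weights in $[0,h]$;
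\item the entries of $\rho$ lie in $(\sC_h)_A$.
\end{enumerate}
Moreover, there are bounded linear maps $\beta_n:C(\cG_K,\Qp)\to K$ for $0\le n\le h$, independent of $A$, $d$ and $\rho$, such that for these representations
\[
\operatorname{rank}\gr^nD_\dR(\rho)=\beta_n(\tr\rho).
\]
\end{thm}

\begin{proof}
Assume (1). We first show that $D_\st(\rho)\subset(\B_A^+)^d$. Let $\psi:\B_A\to\bB_{\dR,A}^+[1/t]$ be the map to $\B_{\dR,A}$ followed by $y_j\mapsto1$. Since the weights are nonnegative, $\psi$ maps $D_\st(\rho)$ into $(\bB^+_{\dR,A})^d$. The module $D_\st(\rho)$ is stable under $N$, $\partial_j$ and $\varphi$. By Taylor's formula
\[
\spe=\sum_{i\ge0}\frac{(-\psi(\ell))^i}{i!}\,\psi\circ N^i ,
\]
so $\spe$ also maps $D_\st(\rho)$ into $(\bB^+_{\dR,A})^d$. For $w\in D_\st(\rho)$, the coefficient of $X^\alpha\ell^i$ in $w$ is $\spe\bigl(p^{|\alpha|}\binom{\partial}{\alpha}N^iw/i!\bigr)$. Thus it lies in $(\bB^+_{\dR,A})^d$, as do all its Frobenius iterates. Choose $n$ with $t^nw\in(\B_A^+)^d$. Lemma \ref{lem:2.5}(2), applied coefficientwise and extended to $A$ by Lemma \ref{lem:2.1}, shows that $t^nw\in t^n(\B_A^+)^d$. This proves the inclusion.

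The same argument applies to $t^h$ times the dual period module, because the weights are at most $h$. So Lemma \ref{lem:2.2} yields a period pair $(Y,Z)$. Put $x=Y\otimes Z$. Condition (c) holds with $f_x=\rho$, by \eqref{eq:2.3}. Lemma \ref{lem:2.11} applies to $\varphi(x)$ and $Nx$, whose images under $m$ are $p^ht^h$ and $0$; this gives (a). To get (b), identify $D_\dR(\rho)$ with the image of $\be=t^{-h}ZY$ on $K_A^r$. Choose a grading which splits the filtration, with projectors $\be_i$. That the comparison map and its inverse are filtered means precisely that
\begin{equation}\label{eq:3.1}
Y\be_i\in\Fil^i,\qquad\be_iZ\in\Fil^{h-i}.
\end{equation}
Here $\B_{\dR,A}$ induces the given filtration on $\B^+_{\dR,A}$, since $t$ is a nonzerodivisor in the graded ring. As $Y\otimes Z=\sum_iY\be_i\otimes\be_iZ$ over $K$, condition (b) follows. By Lemma \ref{lem:2.1}, we have (2).

Assume (2), and write $x=Y\otimes Z$ as in Proposition \ref{prop:2.12}. Then $\rho$ is semi-stable and $\B_{\dR,A}$-admissible. As above, identify $D=D_\dR(\rho)$ with $\be K_A^r$, so that $Y\be=Y$ and $\be Z=Z$. Choose closed $K$-subspaces $\D_i\subset\D$ with $\Fil^n\D=\bigoplus_{i\ge n}\D_i$. Decompose the images of $Y$ and $Z$ over $\D_A$ accordingly as $\sum Y_i$ and $\sum Z_j$. Then
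\[
\Fil^nD=\{v\in D: Y_iv=0\text{ for all }i<n\}\qquad(0\le n\le h+1).
\]
Since $ZYv=t^hv$, we have $\Fil^{h+1}D=0$. Condition (b) says that $Y_i\otimes Z_j=0$ for $i+j<h$. So, for every continuous $K$-linear form $s$ on $\D$,
\begin{equation}\label{eq:3.2}
s(Y_i)Z_j=0\quad\text{and}\quad Y_i\,s(Z_j)=0\qquad(i+j<h).
\end{equation}
Fix such a form $s_0$ with $s_0(t^h)=1$, and put $P_n=s_0(Z_{h-n}Y_n)\in\mathrm{End}(D)$. Clearly $P_n$ kills $\Fil^{n+1}D$. By \eqref{eq:3.2}, $s(Y_i)P_n=0$ for $i<n$ and all $s$, so $P_n(D)\subset\Fil^nD$. For $v\in\Fil^nD$ we compute over $\D_A$:
\[
t^hs(Y_n)v=s(Y_n)ZYv=\sum_{j\ge h-n,\ i\ge n}s(Y_n)Z_jY_iv=s(Y_n)Z_{h-n}Y_nv .
\]
Applying $s_0$ gives $s(Y_n)(v-P_nv)=0$ for all $s$, that is, $v-P_nv\in\Fil^{n+1}D$. Hence $P_n$ restricts to an idempotent of $\Fil^nD$ with kernel $\Fil^{n+1}D$. The filtration therefore splits, and its graded pieces are finite projective.

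Let $\be_i$ be the projectors of a splitting. The first half of \eqref{eq:3.1} holds by the definition of the filtration. By \eqref{eq:3.2}, the columns of $s(Z_j)$ lie in $\Fil^{h-j}D$. So $\be_iZ_j=0$ for $j<h-i$, which is the second half. This proves (1).

Finally, \eqref{eq:3.1} gives $Y_nZ_{h-n}=Y_n\be_nZ_{h-n}=Y\be_nZ$ over $\D_A$. The trace of this matrix is $t^h\tr\be_n$. So we may take for $\beta_n$ any bounded extension to $C(\cG_K,\Qp)$ of the composite
\[
\sC_h\to\D\ho_K\D\to\D_n\ho_K\D_{h-n}\xrightarrow{\ s_0\circ m\ }K .
\]
Such an extension exists by Theorem \ref{thm:2.7}.
\end{proof}

\noindent\textit{Remark.} For finite flat $A$, condition (2) depends only on the underlying $\Zp$-representation. So (1) then says just that the underlying $\Qp$-representation is semi-stable with weights in $[0,h]$.

\subsection{Galois Type}

Let $L/K$ be a finite Galois extension. We write $L_0$, $\B'(L)$ and $\sC_h(L)$ for the objects of Section \ref{sec:2} attached to $L$. If $k$ is imperfect, the subfield $L_0$ need not be stable under $I_K$. However, $I_K\cG_L$ fixes the map $k_L\to\cO_C/\pi_L$, so it acts $L_0$-linearly on $\B'(L)$ by the universal property. This is the reason for introducing $\B'$. If $\rho|_{\cG_L}$ is semi-stable, we obtain an $(L_0)_A$-linear action $w\mapsto\rho(\sigma)\sigma(w)$ of $I_{L/K}=I_K/I_L$ on $D^L_\st(\rho)=D_\st(\rho|_{\cG_L})$. For perfect $k$ it is the usual action.

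\begin{defn}\label{defn:3.3}
Let $\tau:I_K\to\GL_d(E)$ have open kernel. We call $\rho$ \emph{potentially semi-stable of Galois type} $\tau$ if, for some finite Galois $L/K$, the restriction $\rho|_{\cG_L}$ is semi-stable and $\tr(\sigma|D^L_\st(\rho))=\tr\tau(\sigma)$ for all $\sigma\in I_K$. It is \emph{of type} $(\bv,\tau)$ if it also has Hodge-Tate type $\bv$.
\end{defn}

\begin{lem}\label{lem:3.4}
If $\rho$ is potentially semi-stable of Galois type $\tau$, then the conditions of Definition \ref{defn:3.3} hold for every finite Galois $L/K$ with $\tau(I_L)=1$, and for every choice of $L_0$.
\end{lem}

\begin{proof}
Let $L\subset L'$ be finite Galois over $K$; we allow $L=L'$ with two different Cohen subrings. Any homomorphism $\cO_{L_0}\to\cO_{L'_0}$ lifting $k_L\subset k_{L'}$ induces a map $\B'(L)\to\B'(L')$, equivariant for $I_K\cG_{L'}$. By Lemma \ref{lem:2.2}, semi-stability passes from $L$ to $L'$, and the traces do not change. It therefore suffices to show that $\rho|_{\cG_L}$ is semi-stable, assuming that the conditions hold for $L'$ and that $\tau(I_L)=1$.

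The averaging idempotent of $I_{L'/L}$ on $D^{L'}_\st(\rho)$ has trace $d$, so it is the identity. Let $L_1$ be the maximal unramified subextension of $L'/L$, so that $\cG_{L_1}=I_L\cG_{L'}$. We have shown that $\rho|_{\cG_{L_1}}$ is $\B'(L')_A$-admissible. The extension $k_{L'}/k_{L_1}$ is purely inseparable. So for large $n$, the $p^n$-th power map $\cO_C/\pi_{L'}\to\cO_C/\pi_L$ sends $k_{L'}$ into $k_{L_1}$. Lift this map of fields to the Cohen rings. Together with $\varphi^n$ on $\bA_{\pi_{L'}}[\log[p^\flat]]$, it induces a $\cG_{L_1}$-equivariant map $\B'(L')\to\B'(L_1)$. Hence $\rho|_{\cG_{L_1}}$ is semi-stable.

We may take the Cohen ring of $L_1$ to be finite \'etale over $\cO_{L_0}$. Then $\B'(L_1)=\B'(L)$ by the universal property. Galois descent along $(L_1)_0/L_0$ now shows that $\rho|_{\cG_L}$ is semi-stable.
\end{proof}

\begin{thm}\label{thm:3.5}
Let $L/K$ be finite Galois and $\sigma\in I_K$. There is a bounded linear map $\gamma_\sigma:C(\cG_K,\Qp)\to L_0$, independent of $A$, $d$ and $\rho$, such that
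\[
\tr(\sigma|D^L_\st(\rho))=\gamma_\sigma(\tr\rho)
\]
whenever the entries of $\rho|_{\cG_L}$ lie in $\sC_h(L)_A$.
\end{thm}

\begin{proof}
Write $\rho|_{\cG_L}=f_x$ with $x=Y\otimes Z$ as in Proposition \ref{prop:2.12}. On the image of $t^{-h}ZY$, the element $\sigma$ acts by the matrix $t^{-h}Z\rho(\sigma)\sigma(Y)$. Since $\sigma$ is $L_0$-linear, $m\circ(\sigma\otimes1)$ defines a bounded map from $\sC_h(L)$ to one of the $L_0$-Banach spaces whose union is $\B'(L)$. We have
\[
t^h\tr(\sigma|D^L_\st(\rho))=\tr\bigl(\rho(\sigma)\sigma(Y)Z\bigr)=m\bigl((\sigma\otimes1)\tr(\rho(\sigma)x)\bigr).
\]
The element $\tr(\rho(\sigma)x)$ of $\sC_h(L)_A$ is the function $g\mapsto\tr\rho(\sigma g)$ on $\cG_L$. So we define $\gamma_\sigma$ by composing four maps: $f\mapsto f(\sigma\,\cdot)|_{\cG_L}$, a bounded projection $C(\cG_L,\Qp)\to\sC_h(L)$, the map $m\circ(\sigma\otimes1)$, and a continuous $L_0$-linear form sending $t^h$ to $1$.
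\end{proof}

\begin{cor}\label{cor:3.6}
There is an integer $c$, depending only on $L/K$ and $h$, with the following property. Let $\rho,\rho'$ have rank $d$ over nonzero finite flat $\cO_E$-algebras $A,A'$, and be semi-stable over $L$ with weights in $[0,h]$. Suppose that some $\cO_E$-algebra map $A'\to A/p^n$ sends $\tr\rho'$ to $\tr\rho\bmod p^n$, where $n>c+\log_pd$. If $\rho'$ has type $(\bv,\tau)$, then so does $\rho$.
\end{cor}

\begin{proof}
Take the maps $\beta_i$ for the field $L$. Choose $c$ such that all $p^c\beta_i$ and $p^c|I_{L/K}|^{-1}\gamma_\sigma$ have norm at most $1$, where $\sigma$ runs over representatives of $I_{L/K}$. Their values on $\tr\rho'$ lie in $\cO_E\otimes_{\Zp}\cO_L$, because $\cO_E$ is a direct summand of $A'$. Their values on $\tr\rho$ are congruent to these modulo $p^n$.

Now extend scalars to a local factor of the artinian ring $A\otimes_{\Zp}C$. There the rank of $\gr^iD_\dR(\rho)$ and the rank $v_i$ are integers in $[0,d]$ which are congruent modulo $p^{n-c}$, so they are equal. The same holds for the multiplicities of an irreducible character of $I_{L/K}$ in $D^L_\st(\rho)$ and in $\tau$. These multiplicities determine the traces.
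\end{proof}

For $h\geq1$ the term $\log_pd$ is necessary, as one sees by comparing $1^{\oplus d}$ and $(\chi^{-1})^{\oplus d}$ for $d=p^n$.

\section{Galois Deformation Ring}\label{sec:4}

We now write down the equations and deduce the main theorem.

\begin{proof}[Proof of Theorem B]
Twisting by a power of $\chi$ shifts the weights. It preserves potential semi-stability, the Galois type, and the form of the asserted equations. So we may assume that $\bv$ is concentrated in degrees $[0,h]$. Fix a finite Galois extension $L/K$ with $\tau(I_L)=1$, and take the maps $\beta_n$ for $L$. By Lemma \ref{lem:3.4} and Theorems \ref{thm:3.2} and \ref{thm:3.5}, $\rho$ is potentially semi-stable of type $(\bv,\tau)$ if and only if:
\begin{enumerate}
\item the entries of $\rho|_{\cG_L}$ lie in $\sC_h(L)_A$;
\item $\beta_n(\tr\rho|_{\cG_L})=v_n$ for $0\le n\le h$, and $\gamma_\sigma(\tr\rho)=\tr\tau(\sigma)$ for $\sigma\in I_K$.
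\end{enumerate}
The continuous dual of $C(\cG_L,\Qp)$ is $\Zp[\![\cG_L]\!][1/p]$. By Theorem \ref{thm:2.7}, $\sC_h(L)$ is closed, so it is the common kernel of the measures in $\Zp[\![\cG_L]\!]$ which annihilate it. Let $\mathfrak J$ be the closed two-sided ideal which these measures generate in $\Zp[\![\cG_K]\!]$. By Lemma \ref{lem:2.1}, condition (1) is equivalent to $\rho(\mathfrak J)=0$.

By the same lemma, the equations (2), which hold in $L_A$, may be tested against all continuous $\Qp$-linear forms on $L$. Each then takes the form $\tr\rho(\mu)=a$, with $\mu\in\Zp[\![\cG_K]\!][1/p]$ and $a\in E$ independent of $A$ and $\rho$. Since $A$ is flat, we may clear denominators.
\end{proof}

\begin{proof}[Proof of Theorem A]
Consider the closed ideals of $R$ which have $\cO_E$-flat quotient and contain the entries of $\rho_R(\mathfrak J)$ and all $\tr\rho_R(\mu_i)-a_i$. Let $\mathfrak a_{\bv,\tau}$ be their intersection. It is again such an ideal, possibly the unit ideal. If $f:R\to A$ is a continuous homomorphism to a coefficient ring, then $\ker f$ is closed with flat quotient. So $f$ kills $\mathfrak a_{\bv,\tau}$ exactly when $f\circ\rho_R$ satisfies the equations of Theorem B, that is, exactly when it is potentially semi-stable of type $(\bv,\tau)$.

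Every flat quotient of $R$ by a closed ideal is a coefficient ring. Taking $A=R/\mathfrak a_{\bv,\tau}$ gives the last assertion of the theorem. If two closed ideals with flat quotients have the stated property, then testing each on both quotients shows that they are equal.
\end{proof}

\noindent\textit{Remark.} (1) Omitting the logarithmic variable throughout, the same proofs give Theorems A and B for potentially crystalline representations.

(2) By Theorem B, being potentially semi-stable of type $(\bv,\tau)$ can be checked along any jointly injective family of continuous maps of coefficient rings. If $A$ is complete local noetherian with finite residue field, our condition is therefore equivalent to the classical one at all finite flat points. In particular, $R/\mathfrak a_{\bv,\tau}$ is Kisin's ring when $k$ is finite.

(3) A general coefficient ring need not have enough such points. Let $A$ be the quotient of the profinite ring $\cO_E[\![x_1,x_2,\dots]\!]$, in which $x_n\to0$, by the closed ideal generated by the elements $x_n^n-p^n$. As a module, $A$ is the product of the $\cO_Ex^\alpha$ with $\alpha_n<n$ for all $n$, so it is flat and nonzero. A continuous homomorphism from $A$ to a finite extension of $E$ would send $(x_n)$ to a null sequence of elements of absolute value $|p|$, so none exists. Theorem A applies to this ring as to any other. We do not know whether the finite flat points of $R/\mathfrak a_{\bv,\tau}$ are schematically dense when $k$ is infinite.

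\end{document}
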